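\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Units and almost simple groups with socle $\PSL(2,q)$]{Orders of units in group rings of almost simple groups with socle $\PSL(2,q)$}
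\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectrum Problem, Zassenhaus conjecture, Kimmerle Problem, integral group rings, almost simple groups}
\subjclass[2020]{16U60, 20C05, 20C10, 20J06}

\begin{document}

\begin{abstract}
We prove that for every almost simple group $G$ with socle $\PSL(2,q)$ the orders of the torsion units of augmentation $1$ in $\Z G$ are exactly the orders of the elements of $G$. This extends a theorem of Eisele and Margolis, on units of order $2p$ for $q=p^f\equiv\pm3 \pmod 8$, to all orders and all $q$. The proof splits the bimodule attached to a unit by means of Tate cohomology. We also show that equality of orders cannot be improved to conjugacy: for every prime $p$ and almost all $f$, both the Zassenhaus conjecture and its weakening proposed by Kimmerle fail for $\Aut(\PSL(2,p^f))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V(\Z G)$ be the group of units of augmentation $1$ in its integral group ring. Much of the work on $V(\Z G)$ asks how closely its torsion elements resemble the elements of $G$ (see \cite{Survey} for an account). The Zassenhaus conjecture predicted that each of them is conjugate in $\Q G$ to an element of $G$. It is false in general \cite{EM18}, and one is led to ask at least for the following.

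\medskip
\noindent\textbf{Spectrum Problem.} If $u\in V(\Z G)$ has finite order $n$, does $G$ contain an element of order $n$?
\medskip

The answer is positive if $n$ is a prime power \cite{CL} or if $G$ is solvable \cite{Her08}. The case where $n$ is a product of two primes is the Prime Graph Question, which has been reduced to almost simple groups \cite{KK}, that is, to groups $G$ with $S\leq G\leq\Aut(S)$ for a non-abelian simple group $S$, the socle of $G$.

For the socle $\PSL(2,q)$ with $q=p^f\equiv\pm3\pmod 8$, Eisele and Margolis \cite[Theorem 1.1]{EM24} settled the case $n=2p$.\footnote{Their result is stated as the non-existence of units of order $2p$. What their argument gives is that such units exist only if $G$ has elements of order $2p$, which happens when $p$ divides $|G:\PSL(2,q)|$.} They deduced a positive answer to the Prime Graph Question when, in addition, the odd part of $q^2-1$ is square free \cite[Theorem 1.2]{EM24}. We remove the restrictions on both $n$ and $q$.

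\begin{theorem}\label{th:spectrum}
Let $q\geq4$ be any prime power and let $G$ be an almost simple group with socle $\PSL(2,q)$. Then $V(\Z G)$ contains an element of finite order $n$ if and only if $G$ contains an element of order $n$.
\end{theorem}

It is natural to hope that more is true, namely that these groups satisfy the Zassenhaus conjecture. Between that conjecture and the Spectrum Problem lies the Kimmerle Problem, which asks whether a torsion element of $V(\Z G)$ becomes conjugate to an element of $G$ in $\Q H$ for some group $H\geq G$ (see \cite{PAP,Survey}). Our second result shows that neither strengthening of Theorem~\ref{th:spectrum} holds.

\begin{theorem}\label{th:counter}
For any two different primes $s$ and $t$ there is a number $r_0$ with the following property. Let $q_0$ be a power of a prime $p$ such that $st$ divides $(q_0-1)/\gcd(2,q_0-1)$, let $r\geq r_0$ be a prime different from $p$, and let $G=\PSL(2,q_0^r)\rtimes\langle\phi\rangle$, where $\phi$ is a field automorphism of order $r$. Then $V(\Z G)$ contains a unit of order $rst$ which is not conjugate in $\Q H$ to an element of $H$ for any group $H\geq G$.
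\end{theorem}

\begin{corollary}\label{cor:density}
Let $p$ be a prime. The set of $f$ for which the Zassenhaus conjecture fails and the Kimmerle Problem has a negative answer for $\Aut(\PSL(2,p^f))$ has natural density $1$.
\end{corollary}

Such examples already occur among the groups considered in \cite{EM24}: one is a unit of order $30$ for $\PSL(2,13^5)\rtimes C_5$ (Remark~\ref{rem:example}).

Earlier work on these groups relies on characters and on the structure of blocks. Using Brauer characters, Hertweck \cite[Proposition 6.7]{Her07} solved the Spectrum Problem for $\PSL(2,p^f)$ for orders prime to $p$. B\"achle and Margolis \cite{BM} did the same for $\PGL(2,p^f)$ and answered the Prime Graph Question for all almost simple groups with socle $\PSL(2,p^f)$, $f\leq 2$. Blocks of defect $1$ are used in \cite{CM}, and blocks with Klein four or dihedral defect groups in \cite{EM24}. Note that in the presence of field automorphisms the prime graph is far from determining the orders of elements. For instance, $\PSL(2,16)\rtimes C_2$ has elements of orders $6$, $10$ and $15$, but none of order $30$.

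Our method needs no information on blocks. For a torsion unit $u$ and a prime $\ell$ we regard $\Z_\ell G$ as a module for $\langle u\rangle\times G$. Hertweck \cite{Her07} obtained the vanishing of certain partial augmentations from the vanishing of the character of this module. We first split the module into two summands, by an argument modelled on Carlson's theorem that the variety of an indecomposable module is connected \cite{Carlson}, and then treat the summands separately. The splitting comes from an idempotent, whose augmentation can only be $0$ or $1$. This turns a classical congruence for partial augmentations into an equality (Theorem~\ref{th:key}), valid for all finite groups. Theorem~\ref{th:spectrum} follows by combining this equality with Shintani descent and two parity arguments. For Theorem~\ref{th:counter} we follow the local-global strategy of \cite{EM18}, with a different construction of the local lattices.

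\section{Basic facts and notation}

We write $o(g)$ for the order of a group element, $n_\ell$ for the $\ell$-part of an integer $n$, and $\Z_\ell$ for the $\ell$-adic integers. For a subset $X$ of a finite group, $X[d]$ is the set of elements of $X$ of order $d$, and $X\{d\}$ is the set of elements of $X$ of order divisible by $d$. For a finite group $H$ we put $\widehat H=|H|^{-1}\sum_{h\in H}h$.

\subsection{Torsion units in integral group rings}

Let $G$ be a finite group. For an element $u=\sum u_gg$ of a group ring of $G$ and a union $X$ of conjugacy classes put $\eps_X(u)=\sum_{g\in X}u_g$. If $X$ is the class of $g$, this is the \emph{partial augmentation} $\eps_g(u)$. The following facts will be used throughout.

\begin{theorem}\label{th:basic}
Let $u\in V(\Z G)$ have finite order $n$.
\begin{enumerate}
\item[(i)] If $n>1$, then $\eps_1(u)=0$ (Berman and Higman, see \cite[Proposition 1.5.1]{JdR}).
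\item[(ii)] If $\eps_g(u)\neq0$, then $o(g)$ divides $n$ \cite[Theorem 2.3]{Her07}.
\item[(iii)] The image $\bar u$ of $u$ in $\Z[G/G']$ lies in $G/G'$ (Higman, see \cite{Survey}). So for a coset $C$ of $G'$ we have $\eps_C(u)=1$ if $C=\bar u$, and $\eps_C(u)=0$ otherwise.
\end{enumerate}
\end{theorem}

The $\ell$-th power map is additive on $\F_\ell G/[\F_\ell G,\F_\ell G]$, which gives the following well-known congruence.

\begin{lemma}\label{lem:cong}
Let $u\in\Z G$, let $\ell$ be a prime, let $j\geq0$ and let $X$ be a union of conjugacy classes. Put $Y=\{g\in G\mid g^{\ell^j}\in X\}$. Then $\eps_X(u^{\ell^j})\equiv\eps_Y(u)\pmod\ell$.
\end{lemma}

We recall the double action formalism, see \cite[Section 2]{EM18}. Let $U=\langle c\rangle$ be cyclic of order $n$, put $\Gamma=U\times G$, and let $R$ be $\Z$, $\Q$ or an $\ell$-adic ring or field. Suppose that $u\in RG$ satisfies $u^n=1$ and commutes with an idempotent $e\in RG$. Then $eRG$ becomes an $R\Gamma$-module ${}_u(eRG)$ through $(c^i,g)m=u^img^{-1}$. Its restriction to $G$ is projective, and its character is
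\begin{equation}\label{eq:char}
\pi_{u,e}(c^i,g)=|C_G(g)|\,\eps_g(u^ie).
\end{equation}
We write $\pi_u=\pi_{u,1}$. Conversely, an $R\Gamma$-module whose restriction to $G$ is free of rank one is isomorphic to ${}_u(RG)$ for a unit $u$, which is unique up to conjugacy in $RG$.

\begin{lemma}\label{lem:vanish}
Let $h\in\Gamma$ have order divisible by $\ell$, and let $N$ be a $\Z_\ell\Gamma$-lattice which is projective over the subgroup of order $\ell$ of $\langle h\rangle$. Then the character of $N$ vanishes at $h$.
\end{lemma}

\begin{proof}
Projectivity is detected on elementary abelian $\ell$-subgroups \cite{Chouinard}, so $N$ is projective over $\langle h\rangle$. Characters of projective lattices vanish on elements of order divisible by $\ell$.
\end{proof}

\subsection{Structure of almost simple groups with socle $\PSL(2,q)$}

Let $q=p^f\geq4$ and $S=\PSL(2,q)$. Then $\Aut(S)=\PGL(2,q)\rtimes\Aut(\F_q)$, and
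\[
\Aut(S)/S\cong\F_q^\times/(\F_q^\times)^2\times\Aut(\F_q),
\]
where the coset $C$ of $g\sigma$ corresponds to $(\det g,\sigma)$. In particular $G'=S$ whenever $S\leq G\leq\Aut(S)$. Let $k(C)$ be the order of $\sigma$ and put $q(C)=q^{1/k(C)}$. We call $C$ \emph{twisted} if $\det g$ is not a square, which requires $p$ to be odd. The order of $C$ is $2k(C)$ if $C$ is twisted and $k(C)$ is odd, and it is $k(C)$ otherwise. Define a set $\Omega(C)$ as follows.
\begin{itemize}
\item If $C$ is untwisted, $\Omega(C)$ consists of $p$ and the divisors of $(q(C)\pm1)/\gcd(2,q-1)$.
\item If $C$ is twisted, $\Omega(C)$ consists of all $d$ such that $d\mid q(C)-\delta$ and $d_2=(q(C)-\delta)_2$ for some $\delta\in\{\pm1\}$.
\end{itemize}
These are the orders of the elements of $\PSL(2,q(C))$ and of $\PGL(2,q(C))\setminus\PSL(2,q(C))$, respectively (see \cite[II, \S8]{Huppert}). The next lemma is a known instance of Shintani descent, cf.\ \cite[Section 3]{Gre}.

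\begin{lemma}\label{lem:orders}
The orders of the elements of $C$ are exactly the numbers $k(C)d$ with $d\in\Omega(C)$.
\end{lemma}

\begin{proof}
Put $k=k(C)$, and let $F$ raise the entries of matrices over $\overline\F_p$ to the power $q(C)$. Replacing $C$ by a power with exponent prime to $|\Aut(S)|$, we may assume that $\sigma$ is induced by $F$. For $g\in\GL(2,q)$ the order of $g\sigma$ in $\Aut(S)$ is $k$ times the projective order of $N(g)=gF(g)\cdots F^{k-1}(g)$.

By Lang's theorem $g=a^{-1}F(a)$ for some $a\in\GL(2,\overline\F_p)$. Then $h=aN(g)a^{-1}=F^k(a)a^{-1}$ is fixed by $F$. Conversely, any $h\in\GL(2,q(C))$ can be written as $F^k(a)a^{-1}$, and then $g=a^{-1}F(a)$ is fixed by $F^k$. Finally, $\det h$ is the norm of $\det g$, so it is a square in $\F_{q(C)}$ if and only if $\det g$ is a square in $\F_q$.
\end{proof}

If $q$ is an odd square, then every coset $C$ satisfies
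\begin{equation}\label{eq:twopart}
k(C)_2\cdot\max\{(q(C)-1)_2,(q(C)+1)_2\}=(q-1)_2 .
\end{equation}
For even $k(C)$ this is the usual formula for the $2$-part of $q(C)^{k(C)}-1$. For odd $k(C)$ it holds because $q(C)\equiv q\equiv1\pmod4$.

\section{Splitting double action modules}

In this section $G$ is any finite group, $\Gamma=U\times G$ is as above, $\ell$ is a prime dividing $n$, and $z\in U$ has order $\ell$. The following is a case of Carlson's connectedness theorem \cite{Carlson}, adapted to lattices, for which we give a direct proof. The use of characteristic classes to produce cohomology which survives restriction goes back to Swan \cite{Swan}. We refer to \cite[Chapter VI]{Brown} for Tate cohomology.

\begin{proposition}\label{prop:split}
Let $N$ be an indecomposable $\Z_\ell\Gamma$-lattice whose restriction to $G$ is projective, and let $x\in G$ have order $\ell$. Then $N$ is projective over at least one of the groups $Z=\langle(z,1)\rangle$ and $D=\langle(z,x)\rangle$.
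\end{proposition}

\begin{proof}
Put $E=\End_{\Z_\ell}(N)$. For $H\leq\Gamma$ the ring $\widehat H^0(H,E)$ is the quotient of $\End_{\Z_\ell H}(N)$ by the ideal of traces from the trivial subgroup. By Higman's criterion it is zero if and only if $N$ is projective over $H$.

Let $\beta\in H^2(\Gamma,\Z)$ be the inflation of the generator of $H^2(U,\Z)$ given by the exact sequence
\[
0\longrightarrow\Z\longrightarrow\Z U\xrightarrow{\ c-1\ }\Z U\longrightarrow\Z\longrightarrow0 .
\]
Tensor this sequence with $E$. The middle terms become $\Ind_G^\Gamma(E|_G)$, which is a projective $\Z_\ell\Gamma$-module because $E|_G\cong N^*\otimes N$ is projective. Hence
\begin{equation}\label{eq:periodic}
\text{multiplication by $\beta$ is a bijection }\widehat H^i(H,E)\to\widehat H^{i+2}(H,E)
\end{equation}
for all $i$ and all $H\leq\Gamma$. Since $D$ maps injectively to $U$, the restriction $\beta_D$ of $\beta$ generates $H^2(D,\Z)$, and $H^*(D,\Z)=\Z[\beta_D]/(\ell\beta_D)$.

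Inflate the complex regular representation of $G$ to $\Gamma$, and let $\xi\in H^{2j}(\Gamma,\Z)$ be its $j$-th Chern class, where $j=(\ell-1)|G|/\ell$. On $Z$ this representation is trivial, so $\xi$ restricts to $0$. On $D$ it is a sum of $|G|/\ell$ regular representations, with total Chern class $\prod_{i=1}^{\ell-1}(1+i\beta_D)^{|G|/\ell}$. So by Wilson's theorem $\xi$ restricts to $\delta\beta_D^j$, where $\delta=(-1)^{|G|/\ell}$.

By \eqref{eq:periodic} there is $\theta\in\End_{\Z_\ell\Gamma}(N)$ whose class satisfies $\beta^j\theta=\xi\cdot\mathrm{id}_N$ in $\widehat H^{2j}(\Gamma,E)$. Restricting this equation and using \eqref{eq:periodic} again, we find that $\theta$ maps to $0$ in $\widehat H^0(Z,E)$ and that $\theta-\delta$ maps to $0$ in $\widehat H^0(D,E)$. The ring $\End_{\Z_\ell\Gamma}(N)$ is local, so one of $\theta$ and $\theta-\delta$ is a unit. Thus one of the rings $\widehat H^0(Z,E)$ and $\widehat H^0(D,E)$ is zero.
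\end{proof}

\begin{theorem}\label{th:key}
Let $u\in V(\Z G)$ have finite order $n$ and let $\ell$ be a prime dividing $n$. Then for every coset $C$ of $G'$ we have
\[
\eps_{C\{n_\ell\}}(u)=\eps_C(u)=\begin{cases}1&\text{if }C=\bar u,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Decompose ${}_u(\Z_\ell G)$ into indecomposable lattices. Let $M_1$ be the sum of those which are projective over $Z$, and let $M_2$ be the sum of the others. Endomorphisms of ${}_u(\Z_\ell G)$ are left multiplications by elements commuting with $u$. So $M_1=e\Z_\ell G$ and $M_2=(1-e)\Z_\ell G$ for an idempotent $e$ commuting with $u$. By Proposition~\ref{prop:split}, $M_2$ is projective over $\langle(z,x)\rangle$ for every $x\in G$ of order $\ell$.

Put $X=G\{n_\ell\}$. Let $i$ be prime to $\ell$, let $g\in G$, and consider the subgroup of order $\ell$ of $\langle(c^i,g)\rangle$. If $g\notin X$, it is $Z$. If $g\in X$, it either lies in $G$ or is of the form $\langle(z,x)\rangle$ with $o(x)=\ell$. By Lemma~\ref{lem:vanish} and \eqref{eq:char} we get $\eps_g(u^ie)=0$ for $g\notin X$, and $\eps_g(u^i(1-e))=0$ for $g\in X$. Therefore every homomorphism $\lambda\colon G\to\overline\Q_\ell^\times$ satisfies
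\begin{equation}\label{eq:linear}
\lambda(u^i)\lambda(e)=\sum_{g\in X}(u^i)_g\,\lambda(g).
\end{equation}

First take $i=n/n_\ell$, so that $v=u^i$ has order $n_\ell$. Only classes of $\ell$-elements carry non-zero partial augmentations of $v$, and roots of unity of $\ell$-power order are congruent to $1$ modulo the maximal ideal of $\overline\Z_\ell$. With $Y=\{g\mid g^{n_\ell/\ell}=1\}$, equation \eqref{eq:linear} and Lemma~\ref{lem:cong} give the congruences
\[
\lambda(e)\equiv\eps_X(v)=1-\eps_Y(v)\equiv1-\eps_1(v^{n_\ell/\ell})=1 .
\]
But $\lambda(e)$ is an idempotent in a field, so $\lambda(e)=1$. Now take $i=1$ in \eqref{eq:linear}. It says that all linear characters agree on $u$ and $\sum_{g\in X}u_gg$. Hence these two elements have the same image in $\Z[G/G']$, which is the assertion.
\end{proof}

\section{Applications}

\subsection{General results}

We need two consequences of Theorem~\ref{th:key}, both valid for any finite group $G$.

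\begin{corollary}\label{cor:two}
Let $r$ and $s$ be different primes and let $u\in V(\Z G)$.
\begin{enumerate}
\item[(i)] If $u$ has order $rs$, then $\eps_{G[s]}(u)=0$, and the coset $\bar u$ contains an element of order $rs$.
\item[(ii)] If $u$ has order $r^as$ with $a\geq1$, then $\eps_{G[r^as]}(u)\equiv1\pmod r$. In particular $G$ contains an element of order $r^as$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For each coset $C$ of $G'$ we have $\eps_C(u)=\eps_{C[r]}(u)+\eps_{C[s]}(u)+\eps_{C[rs]}(u)$ by Theorem~\ref{th:basic}. Theorem~\ref{th:key} for the prime $r$ gives $\eps_{C[s]}(u)=0$, and for the prime $s$ it gives $\eps_{C[r]}(u)=0$. So $\eps_{C[rs]}(u)=\eps_C(u)$, which equals $1$ for $C=\bar u$.

(ii) Theorem~\ref{th:key} for the prime $s$ gives $\sum_{i=0}^a\eps_{G[r^is]}(u)=1$. By Lemma~\ref{lem:cong} and (i),
\[
\sum_{i=0}^{a-1}\eps_{G[r^is]}(u)\equiv\eps_{G[s]}(u^{r^{a-1}})=0\pmod r.\qedhere
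\]
\end{proof}

\subsection{Applications for $\PSL(2,p^f)$}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
Let $S=\PSL(2,q)$ with $q=p^f$, and let $u\in V(\Z G)$ have order $n$. Put $C=\bar u$, $k=k(C)$ and $q_0=q(C)$. Then $k\mid o(C)\mid n$, and we set $m=n/k$ and $m'=n/o(C)$. We will find an element of order $n$ in $C$ or in $C^2$. By Lemma~\ref{lem:orders} there is one in $C$ as soon as $m\in\Omega(C)$. We begin with two observations.
\begin{enumerate}
\item[(a)] For each prime $\ell\mid m$ there is $d\in\Omega(C)$ with $m_\ell\mid d\mid m$. Indeed, by Theorem~\ref{th:key} some $g\in C\{n_\ell\}$ has $\eps_g(u)\neq0$. Then $o(g)\mid n$, and we take $d=o(g)/k$.
\item[(b)] If two different primes $r$ and $s$ divide $m'$, then $S$ has an element of order $rs$. This is Corollary~\ref{cor:two}(i) for a suitable power of $u^{o(C)}$.
\end{enumerate}
If $m=1$, then any $g\in C$ with $\eps_g(u)\neq0$ has order $n$. If $m>1$ is a prime power, then $m\in\Omega(C)$ by (a). So assume that $m$ has at least two prime divisors.

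Suppose that $p\mid m$. By (a) some element of $\Omega(C)$ is divisible by $p$, so $C$ is untwisted and $m'=m$. Then (b) gives an element of order $ps$ in $S$ for a prime $s\neq p$, which is impossible. Hence $p\nmid m$, and by (a) each $m_\ell$ divides $q_0-1$ or $q_0+1$.

\medskip
\noindent\emph{Case 1: $k$ is odd.} Here $q_0-1\mid q-1$ and $q_0+1\mid q+1$. Every odd prime divisor of $m$ divides $m'$, and there is at least one such prime $s$. By (b) there is $\delta\in\{\pm1\}$ such that the odd part of $m$ divides $q_0-\delta$. If $m'$ is even, then $S$ has an element of order $2s$ by (b), so $q\equiv\delta\pmod4$ and hence $q_0\equiv\delta\pmod4$.

Let $C$ be untwisted, so that $m'=m$. If $m$ is odd, then $m\in\Omega(C)$. If $m$ is even, then $(q_0+\delta)/2$ is odd, so $m_2\mid(q_0-\delta)/2$ by (a), and again $m\in\Omega(C)$.

Let $C$ be twisted, so that $m'=m/2$. Applying (a) to $s$ gives $(q_0-\delta)_2\leq m_2$. If $m_2=2$, equality holds. If $4\mid m$, then $m'$ is even, so $(q_0+\delta)_2=2$. Then $m_2\mid q_0-\delta$, and equality holds as well. Thus $m\in\Omega(C)$.

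\medskip
\noindent\emph{Case 2: $k$ is even and $p=2$.} Now $m$ is odd. If $m\notin\Omega(C)$, then $m$ has prime divisors $r\mid q_0-1$ and $s\mid q_0+1$. Write $k_2=n_2=2^j$ and let $v\in\langle u\rangle$ have order $2^jrs$. The elements of orders $r$ and $s$ in $\langle u\rangle$ are powers of $u^k$, so $\bar v$ has order $2^j$.

Let $D$ be any coset of order $2^j$ in the cyclic group $G/S$. Then $q(D)$ is an odd power of $q_0$, so $r\mid q(D)-1$ and $s\mid q(D)+1$. By Lemma~\ref{lem:orders}, an element of $D$ whose order divides $2^jrs$ has order $2^j$, $2^jr$ or $2^js$. Theorem~\ref{th:key} for $r$ and for $s$ gives $\eps_{D[2^jr]}(v)=\eps_{D[2^js]}(v)=\eps_D(v)$. It follows that $\eps_{D[2^j]}(v)=-\eps_D(v)$.

Put $w=v^{2^{j-1}}$, a unit of order $2rs$, and let $I=\bar w$ be the coset of order $2$. An element $g$ satisfies $g^{2^{j-1}}\in I[2]$ if and only if it lies in $D[2^j]$ for one of the cosets $D$ above. So Lemma~\ref{lem:cong} gives
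\[
\eps_{I[2]}(w)\equiv-\sum_D\eps_D(v)=-1\pmod2 .
\]
On the other hand, the same lemma gives
\[
\eps_1(w)+\eps_{S[2]}(w)+\eps_{I[2]}(w)\equiv\eps_1(w^2)=0\pmod 2.
\]
Here $\eps_1(w)=0$. Moreover $S[2]=S\{2\}$ because $q$ is even, so $\eps_{S[2]}(w)=0$ by Theorem~\ref{th:key}. Hence $\eps_{I[2]}(w)$ is even, a contradiction.

\medskip
\noindent\emph{Case 3: $k$ is even and $p$ is odd.} Choose $\delta\in\{\pm1\}$ with $q_0\equiv\delta\pmod4$. Then $m_2\mid q_0-\delta$, and the odd part of $m$ divides $q_0^2-1$. If $m_2<(q_0-\delta)_2$, then $2m$ divides $(q_0^2-1)/2$. The coset $C^2$ is untwisted with $k(C^2)=k/2$ and $q(C^2)=q_0^2$, so it contains an element of order $(k/2)\cdot2m=n$.

We may therefore assume that $m_2=(q_0-\delta)_2$. Then $C$ is twisted by (a), and $n_2=(q-1)_2$ by \eqref{eq:twopart}. If $m\notin\Omega(C)$, then $m$ has an odd prime divisor $s\mid q_0+\delta$. The unit $v=u^{n/(n_2s)}$ has order $n_2s$, so $\eps_{G[n_2s]}(v)$ is odd by Corollary~\ref{cor:two}(ii). We obtain a contradiction by showing that $\eps_{D[n_2s]}(v)=0$ for every $D\in G/S$.

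If $D$ is untwisted, then $D[n_2s]$ is empty by Lemma~\ref{lem:orders} and \eqref{eq:twopart}.

Next consider $D=\bar v$. The exponent $n/(n_2s)$ is odd and is a multiple of $k/k_2$. So $D$ is twisted, $k(D)=k_2$, and $q(D)$ is an odd power of $q_0$. Thus $s\mid q(D)+\delta$ and $(q(D)+\delta)_2=2$. The order of any element of $D\{s\}$ therefore has $2$-part $2k_2<n_2$, and $D[n_2s]$ is empty again.

Finally let $D\neq\bar v$ be twisted, with $D[n_2s]$ non-empty. Recall that only elements of order dividing $n_2s$ contribute to the partial augmentations of $v$. If $s\mid k(D)$, then $D=D\{s\}$, so $\eps_{D[n_2s]}(v)=\eps_{D\{n_2\}}(v)$. If $s\nmid k(D)$, then by Lemma~\ref{lem:orders} the orders of all elements of $D\{s\}$ have the same $2$-part, which must be $n_2$. So $\eps_{D[n_2s]}(v)=\eps_{D\{s\}}(v)$. In both cases Theorem~\ref{th:key} shows that $\eps_{D[n_2s]}(v)=0$.
\end{proof}

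\begin{remark}
In particular, Theorem~\ref{th:spectrum} excludes units of order $6$ for $\PSL(2,64)$ and $\PSL(2,81)$, the two cases singled out as open at the end of \cite{EM24}.
\end{remark}

\section{Constructing units}

Let $s$, $t$, $p$ and $q_0$ be as in Theorem~\ref{th:counter}, and let $r$ be an odd prime not dividing $pst$. Put $q=q_0^r$, $n=rst$ and $\kappa=(1+2\cos(\pi/st))/3<1$. We assume that
\begin{align}
4rn(2r+q_0)&<q-2q_0,\label{eq:I}\\
2^{r-1}(1-st\kappa^r)&\geq5rn.\label{eq:II}
\end{align}
As $q_0\geq2$, the first inequality follows from $4rn(r+1)+2<2^{r-1}$. So both hold once $r$ exceeds a bound $r_0$ depending only on $s$ and $t$.

Let $S=\PSL(2,q)$ and $G=S\rtimes\langle\phi\rangle$, where $\phi$ raises matrix entries to the power $q_0$. Let $T$ and $Q$ be the images in $S$ of the diagonal and the upper unitriangular matrices. We identify $Q$ with $\F_q$, on which $T$ acts faithfully through multiplication by the non-zero squares. Choose $x,y\in T\cap\PSL(2,q_0)$ of orders $s$ and $t$. They commute with $\phi$, so $g=\phi xy$ has order $n$.

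Let $U=\langle c\rangle$ have order $n$ and put $\Gamma=U\times G$. Denote by $\rho$ the regular character of $U$ and by $\rho'$ the inflation of the regular character of $U/\langle c^r\rangle$. Put $\omega=r\cdot1_U-\rho'$, so that $\omega(c^i)$ is $0$ if $r\mid i$ and $r$ otherwise. We consider the virtual characters
\[
\nu=\omega\cdot(\pi_{\phi x}+\pi_{\phi y}-\pi_g-\pi_\phi)\qquad\text{and}\qquad\chi=\pi_g+\nu
\]
of $\Gamma$. By \eqref{eq:char}, $\nu$ vanishes at $(c^i,\gamma)$ unless $i$ is prime to $n$. Our aim is to find $u\in V(\Z G)$ with $\pi_u=\chi$.

\subsection{Local lattices}

\begin{lemma}\label{lem:cross}
For every prime $\ell\neq p$ there is a $\Z_\ell\Gamma$-lattice with character $\chi$ whose restriction to $G$ is projective. Moreover, $1_U\times\psi$ is a constituent of $\chi$ for every non-linear $\psi\in\Irr(G)$.
\end{lemma}

\begin{proof}
By symmetry assume that $\ell\neq t$. The group $Q_1=[Q,\phi]$ has index $q_0$ in $Q$ and is normalized by $g$. Since $r\neq p$, we have $C_{Q_1}(\phi)=1$. If $h\in\langle g\rangle$ has order divisible by $r$, then $C_{Q_1}(h)=1$, so the coset $hQ_1$ consists of conjugates of $h$. Hence $h$ and $h\widehat Q_1$ have the same partial augmentations. By \eqref{eq:char}, the definition of $\nu$ is therefore unchanged if we replace each $\pi_h$ by $\pi_{h,\widehat Q_1}$.

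Put $e'=\widehat Q_1\widehat{\langle y\rangle}$ and $e=\widehat Q_1-e'$. These are orthogonal idempotents of $\Z_\ell G$ commuting with $g$. As $\pi_{hy,e'}=\pi_{h,e'}$ for $h\in\langle g\rangle$, the contributions of $e'$ cancel, and
\[
\nu=\omega\cdot(\pi_{\phi x,e}+\pi_{\phi y,e}-\pi_{g,e}-\pi_{\phi,e}).
\]
There are $\Z U$-lattices $W_+$ and $W_-$ with characters
\[
\rho+\omega=(\rho-\rho')+r\cdot1_U\qquad\text{and}\qquad(r-1)\rho-\omega=(r-1)(\rho-1_U)+(\rho'-1_U).
\]
Write $X_h={}_h(e\Z_\ell G)$ and $P=\Ind_G^\Gamma(e\Z_\ell G)$. Then $\Z U\otimes X_h\cong P$ for every $h\in\langle g\rangle$. So the lattice
\[
N=\bigl(W_+\otimes(X_{\phi x}\oplus X_{\phi y})\bigr)\oplus\bigl(W_-\otimes(X_g\oplus X_\phi)\bigr),
\]
which is projective over $G$, has character $\nu+2r\chi_P$, where $\chi_P$ is the character of $P$. It now suffices to prove that
\begin{equation}\label{eq:summand}
{}_g(\Z_\ell G)\cong P^{\oplus2r}\oplus M'
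\end{equation}
for some lattice $M'$, because then $M'\oplus N$ is the required lattice.

Let $\cO$ be obtained from $\Z_\ell$ by adjoining the $|G|$-th roots of unity, and let $\F$ be its residue field. By the Krull--Schmidt theorem we may prove \eqref{eq:summand} after extending scalars to $\cO$. For $\lambda\in\Irr(Q)$ let $e_\lambda\in\cO Q$ be the corresponding idempotent. Left multiplication by $g$ permutes the summands of $\cO G=\bigoplus_\lambda e_\lambda\cO G$. So if $\Lambda$ is a set of representatives of the regular orbits of $\langle g\rangle$ on $\Irr(Q)$, then ${}_g(\cO G)$ has the direct summand $\Ind_G^\Gamma\bigl(\bigoplus_{\lambda\in\Lambda}e_\lambda\cO G\bigr)$. Comparing multiplicities of indecomposable projective $\cO G$-modules, we see that it is enough to show
\begin{equation}\label{eq:mult}
2r\dim Le\leq\sum_{\lambda\in\Lambda}\dim Le_\lambda
\end{equation}
for every simple right $\F G$-module $L$.

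If $S$ acts trivially on $L$, then $Le=0$, because $y\in S$. Otherwise $Q$ acts non-trivially, so $b=\max_{\lambda\neq1}\dim Le_\lambda$ is positive. We claim that $\dim L\widehat Q\leq2r$. If $L\widehat Q\neq0$, choose an eigenvector $w$ for $T$ in it. By the Bruhat decomposition $G$ is a union of $2r$ double cosets $QT\tau Q$. Since $L=w\F G$, the $2r$ vectors $w\tau\widehat Q$ span $L\widehat Q$, proving the claim. Exactly $q_0$ characters of $Q$ are trivial on $Q_1$, so
\[
\dim Le\leq\dim L\widehat Q_1\leq2r+(q_0-1)b\leq(2r+q_0)b .
\]
The set of $\lambda\neq1$ with $\dim Le_\lambda=b$ is stable under $T$ and $\phi$, so it has at least $(q-1)/2$ elements. None of them is fixed by $x$ or $y$, and at most $q_0-1$ are fixed by $\phi$. Hence this set contains at least $(q-2q_0)/2n$ regular orbits of $\langle g\rangle$. Now \eqref{eq:I} gives \eqref{eq:mult}, with strict inequality.

For the last assertion take $\ell\nmid|G|$. The non-linear irreducible characters $\psi$ of $G$ are those which are non-trivial on $S$. For these the strict inequality shows that the character of $M'$ contains $\rho\times\psi$.
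\end{proof}

\begin{lemma}\label{lem:defining}
There is a projective $\Z_p\Gamma$-lattice with character $\chi$.
\end{lemma}

\begin{proof}
Since $p\nmid n$, every $\Z_p\Gamma$-lattice which is projective over $G$ is projective. So $\chi$ is an integral combination of characters of projective indecomposable $\Z_p\Gamma$-lattices. The coefficients are non-negative if the inner products of $\chi$ with all irreducible Brauer characters of $\Gamma$ are non-negative. These inner products are indexed by an $n$-th root of unity $\zeta$ and an irreducible $p$-Brauer character $\varphi$ of $G$. By \eqref{eq:char} they are the integers $\mu(\zeta,\varphi)$ given by
\begin{equation}\label{eq:mu}
n\mu(\zeta,\varphi)=\sum_{i\bmod n}\zeta^{-i}\varphi(g^i)+r\sum_{i\in(\Z/n\Z)^\times}\zeta^{-i}\Bigl(\varphi((\phi x)^i)+\varphi((\phi y)^i)-\varphi(g^i)-\varphi(\phi^i)\Bigr).
\end{equation}
If $\varphi$ is linear or induced from $S$, the second sum vanishes. Then $\mu(\zeta,\varphi)$ is the multiplicity of an eigenvalue of $g$, and so it is non-negative.

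Otherwise $\varphi$ belongs to a module $L$ whose restriction to $S$ is simple, non-trivial and $\phi$-stable. The simple $\overline\F_p\SL(2,p^f)$-modules are the pairwise non-isomorphic modules $\bigotimes_{j=0}^{f-1}\mathrm{Sym}^{a_j}(V)^{(p^j)}$ with $0\leq a_j<p$, where $V$ is the natural module and the superscript denotes a Frobenius twist \cite{BN}. Stability under $\phi$ thus means that
\[
L=L_0\otimes L_0^{(q_0)}\otimes\dots\otimes L_0^{(q_0^{r-1})},
\]
where $L_0$ is a product of twisted symmetric powers, of dimension $d\geq2$. As $r$ is odd, the centre of $\SL(2,q)$ acts trivially on $L_0$. Let $\varphi_0$ be the Brauer character of $L_0$. The element $\phi$ acts on $L$ as a cyclic shift of the factors times an $r$-th root of unity $\eta$. For $h\in\langle x,y\rangle$ and $r\nmid j$ we get
\begin{equation}\label{eq:values}
\varphi(h)=\varphi_0(h)^r\qquad\text{and}\qquad\varphi(\phi^jh)=\eta^j\varphi_0(h^r).
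\end{equation}

If $h\neq1$, then $|\varphi_0(h)|\leq\kappa d$. To see this, choose a factor of $L_0$ with $a_j\geq1$. The lifted eigenvalues of a preimage of $h$ on this factor form a geometric progression whose ratio is a non-trivial $st$-th root of unity. At least two thirds of the terms can be grouped into pairs of neighbours, and the sum of such a pair has absolute value at most $2\cos(\pi/st)$. This gives the bound. From \eqref{eq:mu}, \eqref{eq:values} and \eqref{eq:II} we conclude that
\[
n\mu(\zeta,\varphi)\geq d^r-st(\kappa d)^r-nd-4rnd\geq d\bigl(2^{r-1}(1-st\kappa^r)-5rn\bigr)\geq0.\qedhere
\]
\end{proof}

\subsection{Global units}

To pass from local to global we adjust reduced norms inside the centralizer of the unit, as in \cite{EM18}.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
By Lemma~\ref{lem:cross}, $\chi$ is a proper character. It is also a difference of characters of $\Q\Gamma$-modules, so it is afforded by a $\Q\Gamma$-module. Its restriction to $G$ is the regular character, so $\chi=\pi_{u_0}$ for some $u_0\in\Q G$ with $u_0^n=1$.

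Projective $\Z_\ell G$-lattices are determined by their characters \cite[Corollary 18.16]{CR}. Thus the lattices in Lemmas~\ref{lem:cross} and~\ref{lem:defining} are free of rank one over $G$. It follows that for each prime $\ell$ there is $\alpha_\ell\in(\Q_\ell G)^\times$ with $\alpha_\ell^{-1}u_0\alpha_\ell\in\Z_\ell G$. For almost all $\ell$ we take $\alpha_\ell=1$.

We may multiply $\alpha_\ell$ on the left by any unit commuting with $u_0$, and we claim that in this way its reduced norm can be made $1$. Consider a simple component $A$ of $\Q_\ell G$. If $A$ is commutative, the claim is clear in $A$. Otherwise the image $e$ of $\widehat{\langle u_0\rangle}$ in $A$ is non-zero, by the last assertion of Lemma~\ref{lem:cross}. For $a\in(eAe)^\times$ the unit $a+1-e$ of $A$ commutes with $u_0$, and its reduced norm is that of $a$ in $eAe$. The claim follows, since the reduced norm of a central simple algebra over an $\ell$-adic field is surjective \cite[Theorem 33.4]{Reiner}.

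The group $G$ has no irreducible character of degree $2$, so no component of $\Q G$ is a quaternion algebra. By the strong approximation theorem \cite[Theorem 7.12]{PR}, the elements of reduced norm $1$ in $\Q G$ are then dense in the group of finite id\`eles of $\Q G$ of reduced norm $1$. Hence there is $\alpha\in(\Q G)^\times$ with $\alpha\in\alpha_\ell(\Z_\ell G)^\times$ for all $\ell$. The unit $u=\alpha^{-1}u_0\alpha$ lies in every $\Z_\ell G$, so it lies in $\Z G$.

Since $\pi_u=\chi$, formula \eqref{eq:char} shows that $\eps_1(u^i)=0$ for $n\nmid i$, so $u$ has order $n$. It also shows that the non-zero partial augmentations of $u$ are
\[
\eps_{\phi xy}(u)=1-r,\qquad\eps_{\phi x}(u)=\eps_{\phi y}(u)=r,\qquad\eps_\phi(u)=-r .
\]
Thus $u\in V(\Z G)$, and its coefficients at the elements of order $r$ add up to $-r$. For any group $H\geq G$ this coefficient sum is invariant under conjugation in $\Q H$, and for an element of $H$ it is $0$ or $1$. So $u$ is not conjugate in $\Q H$ to an element of $H$.
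\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
For every odd prime $a$, Zsigmondy's theorem \cite{Zsigmondy} provides a prime $s_a$ modulo which $p$ has order $a$. The primes $s_a$ are odd and pairwise different. Fix a number $B$. Let $r_1$ exceed $p$, $B$ and the numbers $r_0$ attached to all pairs $s_a,s_b$ with $a<b\leq B$.

Suppose that $f$ is divisible by two odd primes $a<b\leq B$ and by a prime $r>r_1$. Then Theorem~\ref{th:counter} applies with $q_0=p^{f/r}$, $s=s_a$ and $t=s_b$. Its conclusion passes to the larger group $\Aut(\PSL(2,p^f))$. The integers with a prime divisor greater than $r_1$ have density $1$. The density of the integers with at least two odd prime divisors up to $B$ tends to $1$ with $B$, because the sum of the reciprocals of the primes diverges.
\end{proof}

\begin{remark}\label{rem:example}
Take $q_0=13$, $s=2$, $t=3$ and $r=5$, so that $q=13^5\equiv-3\pmod8$. Then \eqref{eq:I} holds. Inequality \eqref{eq:II} does not, but it was only needed to show that $\mu(\zeta,\varphi)\geq0$, and this can be checked directly.

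Here $L_0$ is a symmetric power of odd dimension $3\leq d\leq13$, and $|\varphi_0(h)|\leq2$ for $1\neq h\in\langle x,y\rangle$. For $d\geq5$, equations \eqref{eq:mu} and \eqref{eq:values} give $30\mu(\zeta,\varphi)\geq d^5-160-184d>0$. For $d=3$ the character $\varphi_0$ takes the values $3,-1,0,2$ on elements of orders $1,2,3,6$. We may assume that $\eta=1$, and then \eqref{eq:mu} gives
\[
\begin{array}{c|cccccccc}
o(\zeta)&1&2&3&6&5&10&15&30\\\hline
\mu(\zeta,\varphi)&3&14&11&6&12&4&6&10
\end{array}
\]
So the conclusion of Theorem~\ref{th:counter} holds for $\PSL(2,13^5)\rtimes C_5$, with a unit of order $30$. We do not claim that this example is the smallest, and we have not determined exactly which almost simple groups with socle $\PSL(2,q)$ satisfy the Zassenhaus conjecture.
\end{remark}

\end{document}
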